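\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathrm{II}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the range of solvability of the exterior Dirichlet problem for special Lagrangian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every phase and every asymptotic matrix, the constants at infinity for which the exterior Dirichlet problem for the special Lagrangian equation is solvable. They form a closed interval, which is bounded, and may be empty, when the phase is subcritical. For critical and supercritical phases we characterize the domains that admit all smooth boundary data, and we prove that the solution is smooth up to the boundary exactly when the constant is not the endpoint of the interval.
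\end{abstract}

\section{Introduction}

Throughout, $n\ge3$ and $D\subset\R^n$ is a nonempty bounded open set with $C^2$ boundary whose exterior $\Omega:=\R^n\setminus\ol D$ is connected. Our subject is the special Lagrangian equation
\begin{equation}\label{sle}
H(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta,\qquad |\Theta|<\frac{n\pi}2,
\end{equation}
in $\Omega$. Harvey and Lawson \cite{HL82} introduced it as the condition for the gradient graph of $u$ to be calibrated. Put $\Theta_0:=(n-2)\pi/2$. The phase $\Theta$ is \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $|\Theta|$ is less than, equal to or greater than $\Theta_0$.

Exterior solutions with supercritical phase are asymptotic to quadratic polynomials \cite{LLY20}. Conversely, fix
\[
Q(x)=\tfrac12x^TAx+b^Tx,\qquad A=A^T,\quad H(A)=\Theta,\quad b\in\R^n,
\]
and $\varphi\in C^0(\p D)$. One asks for which $c\in\R$ there is a viscosity solution $u\in C^0(\ol\Omega)$ of
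\begin{equation}\label{P}
H(D^2u)=\Theta\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\p D,\qquad \lim_{|x|\to\infty}(u-Q)=c.
\end{equation}

For the Monge--Amp\`ere equation, Caffarelli and Y.~Y.~Li \cite{CL03} solved the corresponding problem for large $c$. The exact range is a closed half-line, by Y.~Y.~Li and Lu \cite{LL18}; see also Wang and Bao \cite{WB24}. For \eqref{sle}, Z.~Li \cite{Li19} proved existence for large $c$ when $D$ is strictly convex, $\varphi\in C^2$, $\Theta\ge\Theta_0$, $A>0$, and a certain exponent $m(\Theta,\lambda(A))\le n$ exceeds $2$. His remainder is $O(|x|^{2-m})$, and he expected that the restriction on the phase could largely be dropped. Recently Lei and Z.~Li \cite{LeL26} removed the conditions on $A$ and obtained the remainder $O(|x|^{2-n})$. For $\Theta\ge\Theta_0$ and smooth data they also proved smoothness up to the boundary. They still require $D$ to be strictly convex and $c$ to be sufficiently large. They also state existence for large $c$ at every phase. We shall see that this statement is false for all $\Theta<\Theta_0$.

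Define
\[
c_*:=\inf_v\ \limsup_{|x|\to\infty}(v-Q),\qquad c^*:=\sup_w\ \liminf_{|x|\to\infty}(w-Q),
\]
where $v$ and $w$ range over the viscosity subsolutions and supersolutions of \eqref{sle}, respectively, that belong to $C^0(\ol\Omega)$ and equal $\varphi$ on $\p D$. As usual $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. Our first two results concern the range of $c$.

\begin{theorem}\label{T1}
Let $|\Theta|<n\pi/2$, and let $A,b,\varphi$ be as above.
\begin{enumerate}[(i)]
\item Problem \eqref{P} has a solution if and only if $c_*\le c\le c^*$. The solution $u_c$ is unique, and $u_c=Q+c+O(|x|^{2-n})$ at infinity.
\item $c^*=+\infty$ if and only if $\Theta\ge\Theta_0$, and $c_*=-\infty$ if and only if $\Theta\le-\Theta_0$.
\item If $D$ is strictly convex and $\varphi\in C^2(\p D)$, then $c_*<+\infty$ and $c^*>-\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $|\Theta|<\Theta_0$. If $\xi\in\p D$ lies on a sphere of radius $R$ enclosing $D$, then
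\begin{equation}\label{bounds}
c_*\ge(\varphi-Q)(\xi)-CR^2,\qquad c^*\le(\varphi-Q)(\xi)+CR^2,
\end{equation}
with $C=C(n,A)$. For fixed $D,\varphi,A$, the pairs $(b,c)$ for which \eqref{P} is solvable form a compact subset of $\R^{n+1}$. For fixed $D,A,b$, the datum $\varphi=Q$ gives $c_*<0<c^*$, while for $\varphi=\ell x_1$ with $|\ell|$ large there is no solution for any $c$.
\end{theorem}

Now let $\Theta\ge\Theta_0$. Put $k:=n$ if $\Theta>\Theta_0$, and $k:=n-1$ if $\Theta=\Theta_0$. Let $\Gamma_j$ denote the cone of symmetric matrices whose eigenvalues satisfy $\sigma_1,\dots,\sigma_j>0$. The boundary $\p D$ is \emph{strictly $(k-1)$-convex} if its second fundamental form lies in $\Gamma_{k-1}$ at every point. We call $D$ \emph{$\Theta$-convex} if, in addition, for each $x_0\in\Omega$ there is $f\in C^2(\R^n)$ with
\begin{equation}\label{sep}
D^2f\in\ol{\Gamma_k}\ \text{ in }\R^n,\qquad f(x_0)>\max_{\ol D}f.
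\end{equation}

\begin{theorem}\label{T3}
Let $\Theta\ge\Theta_0$. Suppose that $\p D$ is smooth and strictly $(k-1)$-convex, $\varphi\in C^\infty(\p D)$, and $c_*<+\infty$. Then $u_c\in C^\infty(\ol\Omega)$ for every $c>c_*$. The solution $u_{c_*}$ is smooth in $\Omega$ and Lipschitz up to $\p D$, but its Hessian is unbounded near $\p D$.
\end{theorem}

\begin{theorem}\label{T4}
Let $\Theta\ge\Theta_0$, let $\p D$ be smooth, and fix $A,b$. Then $c_*<+\infty$ for every $\varphi\in C^\infty(\p D)$ if and only if $D$ is $\Theta$-convex.
\end{theorem}

\begin{remark}\label{R1}
\begin{enumerate}[(1)]
\item The map $u\mapsto-u$ replaces $(\Theta,Q,\varphi,c_*,c^*)$ by $(-\Theta,-Q,-\varphi,-c^*,-c_*)$. So Theorems \ref{T3} and \ref{T4} have counterparts for $\Theta\le-\Theta_0$. For $\Theta\ge\Theta_0$, a smooth $\Theta$-convex $D$ and smooth $\varphi$, the answer is as follows: there is no solution for $c<c_*$, a solution that is singular at the boundary for $c=c_*$, and a smooth solution for $c>c_*$.

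\item By Theorem \ref{T1}(ii), the hypothesis $\Theta\ge\Theta_0$ of \cite{Li19} is necessary for solvability with large $c$, whatever $D,\varphi,A,b$ may be. In particular \cite[Theorem 1.1]{LeL26} fails for $\Theta<\Theta_0$; Example \ref{Ex} is an explicit instance. The proof there uses a version of Perron's lemma in which only the subsolution takes the boundary values. The Perron function then need not tend to $\varphi$ at $\p D$. When $\Theta\ge\Theta_0$, harmonic functions provide the missing upper barrier, so this point does not affect the results of \cite{Li19,LeL26} in that range.

\item For $\Theta>\Theta_0$, $\Theta$-convexity is just strict convexity, that is, convexity with positive principal curvatures. At the critical phase the class is larger. It contains every strictly star-shaped domain with strictly $(n-2)$-convex boundary: by Lemma \ref{Lmat}(iii) and homogeneity, a high power of the Minkowski gauge satisfies \eqref{sep}. Such domains were treated for Hessian equations by Y.~Y.~Li and Xiao \cite{LX25}. Condition \eqref{sep} is not redundant. A thin round solid torus in $\R^3$ is strictly mean convex, but \eqref{sep} fails at its center, because functions with Hessian in $\ol{\Gamma_2}$ are subharmonic on planes.

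\item The form of Theorem \ref{T1}(i) is modeled on \cite{LL18}. Our barriers measure distance by the linearized operator at $A$, as in \cite{LeL26}, where this idea is credited to Bao and Jiang. The nonexistence argument resembles the classical one for minimal graphs \cite{JS68}, and the use of asymptotic cones follows \cite{HL09}. The boundary estimates use rotation fields as in \cite{CNS85} and strict subsolutions as in \cite{Gu94}; see \cite{CPW17,Lu22} for \eqref{sle} in bounded domains. The new difficulty in Theorem \ref{T3} is that no smooth subsolution is given when $c$ is close to $c_*$. We extract one from $u_{c_*}$, which at that stage is only known to be continuous at $\p D$.

\item We do not determine the optimal regularity of $u_{c_*}$ between $C^{0,1}$ and $C^{1,1}$, and we make no regularity claim for subcritical phases.
\end{enumerate}
\end{remark}

Section \ref{S2} fixes notation and recalls known results. Section \ref{S3} studies the cones attached to \eqref{sle} and an inequality for tangential Hessians at the boundary. In Section \ref{S4} we construct the barriers, prove Theorems \ref{T1} and \ref{T2}, reduce Theorem \ref{T3} to an a priori estimate, and deduce Theorem \ref{T4}. The a priori estimate is proved in the appendix, Section \ref{S5}.

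\section{Preliminary}\label{S2}

\subsection{Notation}

We write $S(m)$ for the symmetric $m\times m$ matrices, $|M|$ for the operator norm, and $H(M)=\sum\arctan\lambda_i(M)$ for $M$ of any size. The function $H$ is smooth and increasing, with $DH(M)=(I+M^2)^{-1}$. The restriction of the quadratic form $M$ to a hyperplane $T$ is denoted by $M|_T$.

Let $d$ be the signed distance to $\p D$, positive in $\Omega$, and let $\Omega_\eta:=\{0<d<\eta\}$. Near $\p D$ we set $\nu:=\nabla d$, $T:=\nu^\perp$ and $\II:=D^2d|_T$. Thus $\II>0$ when $D$ is a ball. If $f\in C^2$ vanishes on $\p D$, then
\begin{equation}\label{tan}
D^2f|_T=f_\nu\,\II\quad\text{on }\p D.
\end{equation}
Boundary data of class $C^2$ or $C^\infty$ are extended to compactly supported functions on $\R^n$ of the same class. Subsolutions and supersolutions are those of \eqref{sle}, in the viscosity sense.

\subsection{Some preliminary lemmas}

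\begin{lemma}[Comparison, \cite{HL09}]\label{Lcp}
Let $U$ be bounded and open. Let $v$ be a subsolution and $w$ a supersolution in $U$, respectively upper and lower semicontinuous on $\ol U$. Then $\sup_U(v-w)\le\sup_{\p U}(v-w)$.
\end{lemma}

By exhaustion, the same holds in an exterior domain if $\limsup_{|x|\to\infty}(v-w)$ is counted among the boundary values.

\begin{lemma}[{\cite[Lemmas 4.2 and 4.4]{CIL92}}]\label{Lpm}
The upper semicontinuous envelope of a locally bounded supremum of subsolutions is a subsolution. If the lower semicontinuous envelope of a subsolution $u$ fails to be a supersolution at $x_0$, then there is a subsolution $\tilde u\ge u$, $\tilde u\not\equiv u$, that equals $u$ outside an arbitrarily small ball about $x_0$.
\end{lemma}

The next lemma combines the gradient and Hessian estimates of \cite{WY10,WY14} with the Evans--Krylov and Schauder estimates.

\begin{lemma}[\cite{WY10,WY14}]\label{Lint}
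If $\Theta\ge\Theta_0$, a continuous viscosity solution $u$ of \eqref{sle} in $B_R$ is smooth, and $\|u\|_{C^j(B_{R/2})}$ is bounded in terms of $n,\Theta,j,R$ and $\sup_{B_R}|u|$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 17.26]{GT}}]\label{LEK}
Let $G\in C^\infty(S(n))$ be concave with $DG>0$, and let $U$ be a smooth bounded domain. If $u\in C^\infty(\ol U)$ solves $G(D^2u)=0$, then $\|u\|_{C^{2,\alpha}(\ol U)}\le C$. Here $\alpha\in(0,1)$ and $C$ depend only on $G$, $U$ and bounds for $\|u\|_{C^2(\ol U)}$ and $\|u\|_{C^4(\p U)}$.
\end{lemma}

\begin{lemma}\label{Lmat}
Let $M\in S(n)$, $|e|=1$ and $T=e^\perp$.
\begin{enumerate}[(i)]
\item $|H(M)-H(M|_T)|<\pi/2$.
\item $H(M+s\,e\otimes e)\to H(M|_T)+\pi/2$ as $s\to+\infty$, uniformly for bounded $M$.
\item If $M|_T\in\Gamma_{j-1}$, then $M+s\,e\otimes e\in\Gamma_j$ for large $s$, locally uniformly in $M$ and $e$.
\end{enumerate}
\end{lemma}

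\begin{proof}
Part (i) follows from Cauchy interlacing. By \cite[Lemma 1.2]{CNS85}, the eigenvalues of $M+s\,e\otimes e$ are $\lambda_i(M|_T)+o(1)$ and $s+O(1)$, which gives (ii). Part (iii) follows from $\sigma_i(M+s\,e\otimes e)=\sigma_i(M)+s\,\sigma_{i-1}(M|_T)$.
\end{proof}

\section{Cones and boundary inequalities related to the special Lagrangian equations}\label{S3}

\subsection{The sets $\K,\K',\Gamma,\Gamma'$ and their properties}\label{SScones}

In this subsection $\Theta\ge\Theta_0$. Set
\begin{align*}
\K&:=\{M\in S(n):H(M)\ge\Theta\},&\Gamma&:=\Gamma_k\subset S(n),\\
\K'&:=\{M\in S(n-1):H(M)\ge\Theta-\pi/2\},&\Gamma'&:=\Gamma_{k-1}\subset S(n-1).
\end{align*}
The cones $\Gamma,\Gamma'$ are open and convex. The phase $\Theta-\pi/2$ is critical in dimension $n-1$ if $\Theta=\Theta_0$, and supercritical otherwise.

\begin{lemma}\label{Lcone}
The sets $\K,\K'$ are convex. The trace is positive on $\K$ and nonnegative on $\K'$. Moreover, for some $M_0\ge0$,
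\[
\K+\ol\Gamma\subset\K,\qquad \K'+\ol{\Gamma'}\subset\K',\qquad \K+M_0I\subset\ol\Gamma,\qquad \K'+M_0I\subset\ol{\Gamma'}.
\]
\end{lemma}

\begin{proof}
We treat both sets at once, as $\mathcal C=\{H\ge\theta\}\subset S(m)$ with $m\ge2$ and $\theta\ge(m-2)\pi/2$. Convexity of the corresponding symmetric set of eigenvalues is \cite[Lemma 2.1]{Yu06}, and it implies convexity of $\mathcal C$. Order the eigenvalues increasingly. On $\mathcal C$ we have $\arctan\lambda_1+\arctan\lambda_2\ge0$, with strict inequality if $m\ge3$. This gives the claims about the trace.

If $\theta>(m-2)\pi/2$, the closed cone in question consists of the nonnegative matrices. The inclusions then follow from monotonicity and from $\arctan\lambda_1\ge\theta-(m-1)\pi/2>-\pi/2$.

Let $\theta=(m-2)\pi/2$. Then $\mathcal C\subset\ol{\Gamma_{m-1}}$ by \cite[Lemma 2.1]{WY14}. Take $M\in\Gamma_{m-1}$, so that $\lambda_2>0$. We claim that $tM\in\mathcal C$ for large $t$. This is clear if $\lambda_1\ge0$. If $\lambda_1<0$, then $\sum1/\lambda_i=\sigma_{m-1}/\sigma_m<0$, and the claim follows from
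\[
H(tM)=\theta-t^{-1}\sum_i\lambda_i^{-1}+O(t^{-3}).
\]
For $N\in\mathcal C$, convexity now gives $(1-1/t)N+M\in\mathcal C$. Let $t\to\infty$ and take closures.
\end{proof}

In particular, smooth solutions are subharmonic and harmonic functions are supersolutions.

Define $G$ on $S(n)$ by $H(M-G(M)I)=\Theta$. By the implicit function theorem, $G$ is smooth, $DG>0$ and $\tr DG=1$. It is concave, because $G(M)=\max\{s:M-sI\in\K\}$. Equation \eqref{sle} is equivalent to $G(D^2u)=0$. For a smooth solution $u$, let $\LL:=G^{ij}(D^2u)\p_{ij}$. Invariance under rigid motions and concavity give
\begin{gather}
\LL(Xu)=0\ \text{ for every Killing field }X,\qquad \LL u_{ee}\ge0\ \text{ for every }e\in\R^n,\label{L1}\\
\LL(u-v)\le-\delta\quad\text{wherever }D^2v-\delta I\in\K.\label{L2}
\end{gather}

Suppose that $\p D$ is strictly $(k-1)$-convex. By Lemma \ref{Lmat}(iii) and continuity we can fix $L,\eta,\delta>0$ such that
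\begin{equation}\label{psi}
\psi:=d+Ld^2\quad\text{satisfies}\quad D^2\psi-\delta I\in\Gamma\ \text{ on }\ol{\Omega_\eta},\qquad\text{and}\quad\II-\delta I\in\Gamma'\ \text{ on }\p D.
\end{equation}

\subsection{Tangential Hessians and their properties}

The phase is now arbitrary again. The first lemma extends Lemma \ref{Lmat}(i) to test functions at the boundary.

\begin{lemma}\label{Ltouch}
Let $\xi\in\p D$. Suppose that $\II(\xi)>0$, or that $\Theta\ge\Theta_0$ and $\II(\xi)\in\Gamma'$. Let $v$ be a subsolution that is continuous up to $\p D$ near $\xi$, and let $\phi\in C^2$. If $v-\phi$ has a local maximum at $\xi$ relative to $\ol\Omega$, then
\[
H\big(D^2\phi(\xi)|_T\big)\ge\Theta-\pi/2.
\]
\end{lemma}

\begin{proof}
After adding $|x-\xi|^4$ to $\phi$, we may assume that $\xi$ is the only maximum point on $\ol B\cap\ol\Omega$, for a small ball $B$ about $\xi$ in which $d<1$. For $\sigma>0$, the function $v-\phi+\sigma\log d$ attains its maximum over $\ol B\cap\Omega$ at some $x_\sigma$. For each $x\in B\cap\Omega$,
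\[
(v-\phi)(x_\sigma)\ge(v-\phi)(x)+\sigma\log d(x).
\]
Since $v$ is continuous at $\xi$, it follows that $x_\sigma\to\xi$ as $\sigma\to0$. The subsolution property and Lemma \ref{Lmat}(i) give
\[
H\Big(D^2\phi|_T-\frac\sigma d\,\II\Big)>\Theta-\frac\pi2\quad\text{at }x_\sigma.
\]
For small $\sigma$, the hypothesis on $\II$ also holds at $x_\sigma$. By monotonicity in the first case, and by Lemma \ref{Lcone} in the second, we may add $(\sigma/d)\II$ and obtain $H(D^2\phi|_T)\ge\Theta-\pi/2$ at $x_\sigma$. Let $\sigma\to0$.
\end{proof}

The second lemma shows that a regular solution cannot occur at an endpoint.

\begin{lemma}\label{Lopen}
If \eqref{P} has a solution $u\in C^2(\Omega)$ whose Hessian is bounded near $\p D$, then $c_*<c<c^*$.
\end{lemma}

\begin{proof}
Near $\p D$, the matrix $DH(D^2u)$ lies between two positive multiples of $I$. Let $\chi=L_0d^2-d$, so that $D^2\chi=2L_0\,\nu\otimes\nu+(2L_0d-1)D^2d$. For $L_0$ large and $\eta_0\le1/(2L_0)$ small we have $\tr(DH(D^2u)D^2\chi)\ge1$ in $\Omega_{\eta_0}$. Hence $u+\sigma\chi$ is a subsolution there for small $\sigma>0$. Also $\chi\le-\eta_0/2$ on $\{d=\eta_0\}$. Define $v=\max\{u+\sigma\chi,\ u-\sigma\eta_0/4\}$ in $\ol{\Omega_{\eta_0}}$, and $v=u-\sigma\eta_0/4$ elsewhere. Then $v$ is a continuous subsolution equal to $\varphi$ on $\p D$, so $c_*\le c-\sigma\eta_0/4$. The other inequality follows by symmetry.
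\end{proof}

\section{Proof of the main theorems}\label{S4}

\subsection{Construction of the subsolutions and supersolutions}

Let $g:=I+A^2$ and $r=r(x):=(x^Tgx)^{1/2}$. Since $DH(A)=g^{-1}$, there is $C_0=C_0(n,A)\ge1$ with
\begin{equation}\label{taylor}
\big|H(A+g^{1/2}Ng^{1/2})-\Theta-\tr N\big|\le C_0|N|^2\qquad\text{for }|N|\le1.
\end{equation}
Put $K:=n^2C_0$, and define $s(t)>0$ for $t>0$ by
\[
s\,e^{Ks}=t^{-n}.
\]
Then $ts'=-ns/(1+Ks)$. The function $s$ decreases from $+\infty$ to $0$, it satisfies $s\le t^{-n}$, and it grows only logarithmically as $t\to0$. Hence $C_1:=\int_0^\infty t\,s(t)\,dt$ is finite. For $\tau>0$ set
\[
h_\tau(x):=-\int_{r(x)}^\infty t\,s(t/\tau)\,dt.
\]

\begin{lemma}\label{Lh}
For every phase and every $\tau>0$, the following hold.
\begin{enumerate}[(i)]
\item $Q+h_\tau$ is a subsolution and $Q-h_\tau$ is a supersolution in $\R^n$.
\item $0<-h_\tau\le\min\{C_1\tau^2,\ \tau^n|x|^{2-n}\}$, and $h_\tau\to-\infty$ locally uniformly as $\tau\to\infty$.
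\item $D^2h_\tau\ge(s(r/\tau)-1)\,g$ for $x\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from the properties of $s$ and from $r\ge|x|$. For $x\neq0$ write $s=s(r/\tau)$ and $e=g^{1/2}x/r$, so that $|e|=1$. Differentiation gives
\[
D^2h_\tau=g^{1/2}Ng^{1/2},\qquad N=sI-\frac{ns}{1+Ks}\,e\otimes e.
\]
Since $ns/(1+Ks)\le n/K\le1$, we get (iii).

We claim that $H(A+D^2h_\tau)\ge\Theta\ge H(A-D^2h_\tau)$. If $1+Ks\ge n$, then $N\ge0$ and the claim follows from monotonicity. If $1+Ks<n$, then $|N|\le ns\le n^2/K\le1$ and
\[
\tr N=\frac{nKs^2}{1+Ks}\ge Ks^2\ge C_0|N|^2,
\]
so the claim follows from \eqref{taylor}. Finally, $h_\tau(x)-h_\tau(0)\ge\frac12s(r/\tau)r^2$ and $s(0+)=\infty$. So no $C^2$ function touches $h_\tau$ from above at the origin, and (i) follows.
\end{proof}

\begin{lemma}\label{Lglue}
If some subsolution $v\in C^0(\ol\Omega)$, of arbitrary growth, equals $\varphi$ on $\p D$, then $c_*<+\infty$.
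\end{lemma}

\begin{proof}
Choose $R$ with $\ol D\subset\{r<R\}$. For large $\tau$, the integral $\int_R^{2R}t\,s(t/\tau)\,dt$ exceeds the oscillation of $v-Q$ on $\{R\le r\le2R\}$. So there is a constant $a$ such that $W:=Q+h_\tau+a$ satisfies $W<v$ on $\{r=R\}$ and $W>v$ on $\{r=2R\}$. Take $v$ for $r\le R$, $\max\{v,W\}$ for $R\le r\le2R$, and $W$ for $r\ge2R$. This is a subsolution with boundary values $\varphi$, and it shows that $c_*\le a$.
\end{proof}

\begin{lemma}\label{Lnon}
Let $\Theta>-\Theta_0$, $D\subset B_R(x_0)$ and $\xi\in\p D\cap\p B_R(x_0)$. Then
\[
c_*\ge(\varphi-Q)(\xi)-C(n,A)R^2.
\]
\end{lemma}

\begin{proof}
Since $\Theta-\pi/2>-(n-1)\pi/2$, there is $\mu>0$ with
\[
(n-1)\arctan(|A|-\mu)<\Theta-\pi/2.
\]
By Lemma \ref{Lh}(iii), there is $\Lambda=\Lambda(n,A)$ such that $D^2h_\tau\ge\mu I$ on $\{|x|=R\}$ for $\tau=\Lambda R$. The supersolution $w:=Q-h_\tau(\cdot-x_0)$ then satisfies
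\begin{equation}\label{steep}
H(D^2w|_T)<\Theta-\pi/2\quad\text{on }\p B_R(x_0),
\end{equation}
where $T$ is the tangent plane of this sphere.

Let $v$ be any subsolution in the definition of $c_*$, and let $a=\limsup_{|x|\to\infty}(v-Q)$. Suppose that the supremum of $v-w$ over $\{|x-x_0|\ge R\}$ exceeds $a$. By comparison, it is attained on $\p B_R(x_0)$. Lemma \ref{Ltouch}, applied to the ball in place of $D$, then contradicts \eqref{steep}. Hence
\[
a\ge(v-w)(\xi)\ge(\varphi-Q)(\xi)-C_1\Lambda^2R^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1.} A solution competes in the definitions of both $c_*$ and $c^*$, so $c_*\le c\le c^*$ is necessary. Uniqueness follows from comparison.

Conversely, let $c_*\le c\le c^*$. Let $\mathcal S$ be the set of upper semicontinuous functions $v$ on $\ol\Omega$ that are subsolutions in $\Omega$ and satisfy $v\le\varphi$ on $\p D$ and $\limsup_{|x|\to\infty}(v-Q)\le c$. Set $u:=\sup_{v\in\mathcal S}v$. Choose $\tau$ so large that $|\varphi-Q-c|\le-h_\tau$ on $\p D$. For each $\ve>0$ there are a continuous subsolution $v_\ve$ and a continuous supersolution $w_\ve$, both equal to $\varphi$ on $\p D$, with
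\[
\limsup_{|x|\to\infty}(v_\ve-Q)\le c+\ve,\qquad\liminf_{|x|\to\infty}(w_\ve-Q)\ge c-\ve.
\]
Both $v_\ve-\ve$ and $Q+c+h_\tau$ belong to $\mathcal S$. Together with comparison, this gives
\[
\max\{v_\ve-\ve,\ Q+c+h_\tau\}\le u\le\min\{w_\ve+\ve,\ Q+c-h_\tau\}.
\]
As $\ve$ is arbitrary, $u$ tends to $\varphi$ at $\p D$. Also $|u-Q-c|\le\tau^n|x|^{2-n}$. By Lemma \ref{Lpm}, the upper envelope of $u$ belongs to $\mathcal S$, hence equals $u$, and the lower envelope is a supersolution. By comparison the two envelopes coincide. This proves (i).

\emph{Step 2.} Let $\Theta\ge\Theta_0$, $a>\max_{\p D}(\varphi-Q)$ and $\ol D\subset B_R$. Let $f$ be harmonic in $\Omega\cap B_R$, with $f=\varphi$ on $\p D$ and $f=Q+a+1$ on $\p B_R$. Take $\min\{f,Q+a\}$ in $B_R$ and $Q+a$ outside. This is a continuous supersolution equal to $\varphi$ on $\p D$. Thus $c^*\ge a$ for all large $a$, and $c^*=+\infty$. By symmetry, $c_*=-\infty$ when $\Theta\le-\Theta_0$. The converses follow from Lemma \ref{Lnon} and its symmetric version, applied at a point of $\ol D$ farthest from the origin. This proves (ii).

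\emph{Step 3.} Let $D$ be strictly convex, with principal curvatures $\kappa_i$. Then $\rho:=(1+d)^2-1$ is $C^2$ on $\ol\Omega$. Its Hessian has the eigenvalues $2$ and $2(1+d)\kappa_i/(1+\kappa_id)$, which are bounded below by a positive constant. For large $a$, therefore, $\varphi+a\rho$ is a subsolution and $\varphi-a\rho$ is a supersolution. Lemma \ref{Lglue} and its symmetric version give (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The bounds \eqref{bounds} are Lemma \ref{Lnon} and its symmetric version.

Fix balls $B_{r_0}(x')\subset D\subset B_{R_0}$ and put $R_1=R_0^2/r_0$. For a unit vector $e$, let $\xi_e\in\p D$ be a point of $\ol D$ farthest from $-R_1e$. It lies on an enclosing sphere of radius at most $R_0+R_1$. Expanding $|\xi_e+R_1e|^2\ge|x'+r_0e+R_1e|^2$ gives $e\cdot\xi_e\ge e\cdot x'+r_0/2$. Hence
\[
e\cdot(\xi_e-\xi_{-e})\ge r_0.
\]
If \eqref{P} is solvable, then \eqref{bounds} gives $|c+b\cdot\xi_{\pm e}|\le C(D,\varphi,A)$. Taking $e$ in the direction of $b$, we bound first $|b|$ and then $|c|$.

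If $u_j$ solves the problem for $(b_j,c_j)\to(b,c)$, comparison shows that $u_j-b_j\cdot x$ is uniformly Cauchy on $\ol\Omega$. Its limit, plus $b\cdot x$, solves the problem for $(b,c)$. This proves compactness.

For $\varphi=Q$, apply Lemma \ref{Lopen} to $u=Q$. Finally, subtracting $\ell x_1$ turns the problem with datum $\ell x_1$ into the one with datum $0$ and vector $b-\ell e_1$. By the bound on $b$, this has no solution when $|\ell|$ is large.
\end{proof}

\begin{example}\label{Ex}
Let $n=3$, $\Theta=0$, $D=B_1$ and $Q=\varphi=0$. We show that \eqref{P} is solvable if and only if
\[
|c|\le\gamma:=\int_0^1\sqrt{\frac{2+p^3}{3p}}\,dp-1\approx0.69.
\]
For $t\ge1$ let $p(t)\in(0,1]$ solve $\operatorname{Im}(t+ip)^3=3t^2p-p^3=2$. This is the rotationally invariant example of \cite{HL82}. Differentiating gives $2\arctan(p/t)+\arctan p'\in\pi\mathbb Z$, and letting $t\to\infty$ shows that the value is $0$. So $\pm\int_1^{|x|}p(t)\,dt$ are solutions with $c=\pm\gamma$.

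For $\tau>1$, let $w$ be the radial $C^1$ function that vanishes on $\p B_1$ and has slope $\tau$ for $1\le t\le\tau$ and slope $\tau p(t/\tau)$ for $t\ge\tau$. It is a subsolution. Indeed, it is locally convex for $|x|<\tau$ and a solution for $|x|>\tau$. On $|x|=\tau$, any upper test function has tangential Hessian at least $I$, hence positive phase by Lemma \ref{Lmat}(i). On $\p B_1$ we have $H(-D^2w|_T)=-2\arctan\tau<-\pi/2$. The proof of Lemma \ref{Lnon}, with the supersolution $-w$, gives $c_*\ge-\tau(\tau-1)-\tau^2\gamma$. Letting $\tau\to1$ and using symmetry, we get $c^*=-c_*=\gamma$.
\end{example}

\subsection{Lemma \ref{Lap} implies Theorem \ref{T3}}

Let $\Theta$ and $D$ be as in Theorem \ref{T3}, and let $\psi,\eta$ be as in \eqref{psi}. Fix a ball $B_R$ containing $\{d\le2\eta\}$ in its interior, and put $U:=\Omega\cap B_R$. The following estimate is proved in Section \ref{S5}.

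\begin{lemma}\label{Lap}
Let $u\in C^\infty(\ol U)$ solve \eqref{sle}, with $u=\varphi$ on $\p D$ and
\[
\|\varphi\|_{C^4(\ol U)}+\sup_U|u|+\sum_{j\le4}\sup_{\p B_R}|D^ju|\le\Lambda.
\]
\begin{enumerate}[(i)]
\item $|\nabla u|\le C$ in $U$, where $C$ depends only on $\Theta,U,\Lambda$.
\item Suppose also that a subsolution $v\in C^2(\Omega_\eta)\cap C^0(\ol{\Omega_\eta})$ satisfies
\begin{equation}\label{gap}
\ve\psi\le u-v\le\omega(d)\quad\text{in }\Omega_\eta,
\end{equation}
where $\ve>0$ and $\omega$ is nondecreasing with $\omega(0+)=0$. Then $\|u\|_{C^{2,\alpha}(\ol U)}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $\Theta,U,\Lambda,\psi,\eta,\ve,\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1}, $c_*$ is finite and $u_c$ exists for all $c\ge c_*$. These solutions are smooth in $\Omega$ by Lemma \ref{Lint}. Fix $c>c_*$.

\emph{Step 1.} By comparison, $u_c-u_{c_*}\ge0$. This difference solves a linear, locally uniformly elliptic equation in the connected set $\Omega$, and it is not identically zero. So it is positive. Choose $\ve>0$ with $u_c\ge u_{c_*}+\ve\psi$ on $\{d=\eta\}$. Since $u_{c_*}+\ve\psi$ is a subsolution in $\Omega_\eta$ by Lemma \ref{Lcone}, comparison gives
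\begin{equation}\label{hopf}
u_c\ge u_{c_*}+\ve\psi\quad\text{in }\Omega_\eta.
\end{equation}

\emph{Step 2.} For $t\in[0,1]$ set $\varphi^t=(1-t)Q+t\varphi$ and $v^t=(1-t)Q+tu_{c_*}$. As $\K$ is convex, both $v^t$ and $(1-t)Q+tu_c$ are subsolutions with boundary values $\varphi^t$. By Theorem \ref{T1}, there is a solution $u^t$ of \eqref{P} with datum $\varphi^t$ and constant $tc$. We have $u^0=Q$ and $u^1=u_c$. Comparison and \eqref{hopf} give
\begin{equation}\label{path}
u^t\ge(1-t)Q+tu_c\ge v^t+t\ve\psi\quad\text{in }\Omega_\eta.
\end{equation}
Comparison also gives $|u^t-u^{t'}|\le C|t-t'|$ on $\ol\Omega$. By Lemma \ref{Lint} and interpolation, $t\mapsto u^t$ is continuous into $C^j_{\rm loc}(\Omega)$ for every $j$. In particular one constant $\Lambda$ in Lemma \ref{Lap} serves for all $t$.

\emph{Step 3.} Let $J:=\{t\in[0,1]:u^t\in C^\infty(\ol U)\}$. By Schauder theory, $t\in J$ as soon as $u^t\in C^{2,\alpha}(\ol U)$ for some $\alpha>0$. Let $t_1\in J$. The map $w\mapsto(H(D^2w),w|_{\p U})$, from $C^{2,1/2}(\ol U)$ to $C^{0,1/2}(\ol U)\times C^{2,1/2}(\p U)$, has an invertible derivative at $u^{t_1}$. So for $t$ near $t_1$, equation \eqref{sle} has a solution in $C^{2,1/2}(\ol U)$ with the boundary values $u^t|_{\p U}$. By comparison this solution is $u^t$. Thus $J$ is open in $[0,1]$. Since $0\in J$, it contains some interval $[0,t_0]$ with $t_0>0$.

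For $t\in J$, Lemma \ref{Lap}(i) gives $u^t-\varphi^t\le Cd$ in $\Omega_\eta$. Moreover $\varphi^t-v^t=t(\varphi-u_{c_*})$ tends to zero at $\p D$, uniformly in $t$. Together with \eqref{path}, this shows that \eqref{gap} holds for all $t\in J\cap[t_0,1]$, with the constant $t_0\ve$ and a fixed $\omega$. By Lemma \ref{Lap}(ii), $J\cap[t_0,1]$ is closed. Hence $J=[0,1]$ and $u_c\in C^\infty(\ol\Omega)$.

\emph{Step 4.} By comparison, $u_c\to u_{c_*}$ uniformly as $c\downarrow c_*$. The bound in Lemma \ref{Lap}(i) is uniform for $c_*<c\le c_*+1$, so $u_{c_*}$ is Lipschitz up to $\p D$. By Lemma \ref{Lopen}, its Hessian is unbounded near $\p D$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

\begin{proof}
\emph{Step 1: sufficiency.} Let $D$ be $\Theta$-convex, and take $\psi,\eta$ from \eqref{psi}. We apply \eqref{sep} on the compact set $\{d=\eta\}$, adding constants and a small multiple of $|x|^2$. This yields $\delta_0>0$ and finitely many $f_j\in C^2(\R^n)$ with $D^2f_j-\delta_0I\in\ol\Gamma$, such that $f:=\max_jf_j$ is negative on $\ol D$ and positive on $\{d=\eta\}$.

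Choose $\sigma>0$ with $\sigma\psi<f$ on $\{d=\eta\}$. Let $\rho=\max\{\sigma\psi,f\}$ in $\ol{\Omega_\eta}$, and $\rho=f$ in the rest of $\Omega$. Then $\rho=0$ on $\p D$. Locally, $\rho$ is a maximum of $C^2$ functions with Hessians in $\delta_1I+\ol\Gamma$, where $\delta_1=\min\{\delta_0,\sigma\delta\}$. For large $a$ we have $D^2\varphi+a\delta_1I\in\K$ everywhere, so $\varphi+a\rho$ is a subsolution by Lemma \ref{Lcone}. Lemma \ref{Lglue} gives $c_*<+\infty$.

\emph{Step 2: necessity of the curvature condition.} Let $M_1=M_0+1$, with $M_0$ from Lemma \ref{Lcone}. Suppose that $c_*<+\infty$ for the datum $\varphi=-M_1|x|^2/2$. Fix $c>c_*$ and set $\rho:=u_c+M_1|x|^2/2$. Then $\rho=0$ on $\p D$ and $D^2\rho\in\ol\Gamma+I$ in $\Omega$. Comparing the subharmonic function $\rho$ with a harmonic function, we find $a>0$ such that $\rho\le ad$ near $\p D$.

Let $Z:=\{\xi\in\p D:\II(\xi)\in\Gamma'\}$, which is open in $\p D$. At $\xi\in Z$, Lemma \ref{Ltouch} applies with $\phi=ad-M_1|x|^2/2$ and gives
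\[
a\,\II(\xi)\in\K'+M_1I\subset\ol{\Gamma'}+I.
\]
The last set is closed and contained in $\Gamma'$, so $Z$ is also closed. Let $\Sigma$ be a component of $\p D$. As $\Omega$ is connected and unbounded, it lies on the outer side of $\Sigma$. So $\II>0$ at a point of $\Sigma$ farthest from the origin, and $Z$ meets $\Sigma$. Hence $Z=\p D$.

\emph{Step 3: necessity of \eqref{sep}.} By Step 2 and Theorem \ref{T3}, $\rho\in C^\infty(\ol\Omega)$. By \eqref{tan} and Lemma \ref{Lmat}(i), $\rho_\nu\II=D^2\rho|_T\in\K'+M_1I$ on $\p D$. Taking traces gives $\rho_\nu>0$.

Given $x_0\in\Omega$, choose $\eta'<d(x_0)$ so small that $\rho>0$ on $\{0<d\le\eta'\}$, and let $\mu=\frac12\min_{\{d=\eta'\}}\rho$. Define $f=0$ on $\ol D$, $f=\rho$ on $\{0<d\le\eta'\}$, and $f=\max\{\rho,\mu\}$ on $\{d>\eta'\}$. Near $\p D$ we have $f=\max\{\tilde\rho,0\}$, where $\tilde\rho$ is a smooth extension of $\rho$. So $f$ is locally a maximum of smooth functions with Hessians in $\ol\Gamma$.

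The cone $\ol\Gamma$ is an intersection of half-spaces $\{M:\tr(PM)\ge0\}$ with $P\ge0$. Each inequality $\tr(PD^2f)\ge0$ is preserved, in the sense of distributions, under finite maxima, and it is preserved under mollification. Since $f(x_0)\ge\mu>0$ and $f=0$ on $\ol D$, a fine mollification of $f$ satisfies \eqref{sep}.
\end{proof}

\section{Appendix: proof of Lemma \ref{Lap}}\label{S5}

A positive constant is called \emph{controlled} if it depends only on the quantities listed in the relevant part of the lemma. The letter $C$ always denotes such a constant. Let $p:=(u-\varphi)_\nu$ on $\p D$. By \eqref{tan} and Lemma \ref{Lmat}(i),
\begin{equation}\label{A0}
D^2u|_T=D^2\varphi|_T+p\,\II\in\K'\quad\text{on }\p D.
\end{equation}

\medskip\noindent\emph{Step 1: the gradient.}
The function $u$ lies below the harmonic function in $U$ with the same boundary values, so $p\le C$. Taking traces in \eqref{A0} and using $\tr\II>0$, we get $p\ge-C$. Thus $|\nabla u|\le C$ on $\p U$. By \eqref{L1} and the maximum principle, the same bound holds in $U$. This proves (i). From now on we assume \eqref{gap}.

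\medskip\noindent\emph{Step 2: a gap in the tangential phase.}
The function $u-\ve\psi$ touches $v$ from above at every point of $\p D$. Lemma \ref{Ltouch} gives $D^2\varphi|_T+(p-\ve)\II\in\K'$. By \eqref{psi} and Lemma \ref{Lcone},
\[
D^2\varphi|_T+(p-\ve')\II-\tfrac12\ve\delta I\in\K'\qquad\text{for }0\le\ve'\le\ve/2.
\]
These matrices are bounded, by Step 1. So there is a controlled $\theta>0$ with
\begin{equation}\label{A1}
H\big(D^2\varphi|_T+(p-\ve')\II\big)\ge\Theta-\frac\pi2+2\theta\quad\text{on }\p D,\qquad 0\le\ve'\le\ve/2.
\end{equation}

\medskip\noindent\emph{Step 3: a barrier principle.}
Let $\xi\in\p D$ and $V=\Omega\cap B_\varrho(\xi)$, where $\varrho<\eta$ is controlled. Suppose that $y,z\in C^2(V)\cap C^0(\ol V)$ satisfy
\[
z\ge0,\quad\LL z\le-1/C,\quad|y|+|\LL y|\le C\ \text{ in }V,\qquad y\ge-C|x-\xi|^2\ \text{ on }\p D\cap\ol V.
\]
Then there is a controlled $C'$ with
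\begin{equation}\label{A2}
y\ge-C'\big(|x-\xi|^2+z\big)\quad\text{in }V.
\end{equation}
Indeed, $Y:=y+a_1|x-\xi|^2+a_2z$ is nonnegative on $\p V$ if $a_1=C+C\varrho^{-2}$. Since $\tr DG=1$, we have $\LL Y\le C+2a_1-a_2/C\le0$ for large $a_2$. The maximum principle gives $Y\ge0$.

\medskip\noindent\emph{Step 4: a smooth strict subsolution below $u$.}
For $\zeta\in\p D$ set
\[
\ul u_\zeta:=\varphi+\big(p(\zeta)-\ve/2\big)d+L_1d^2.
\]
By \eqref{A1} and Lemma \ref{Lmat}(ii), there is a controlled $L_1$ with $H(D^2\ul u_\zeta(\zeta))\ge\Theta+\theta$ for all $\zeta$. The third derivatives of $\ul u_\zeta$ near $\p D$ are controlled. So there are controlled $\varrho<\eta/2$ and $\delta_1>0$ such that
\begin{equation}\label{A3}
D^2\ul u_\zeta-\delta_1I\in\K\quad\text{in }B_{2\varrho}(\zeta).
\end{equation}

Fix $\xi\in\p D$, and let $\zeta$ be a minimum point of $p$ on $\p D\cap\ol{B_\varrho(\xi)}$. We apply Step 3 to
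\[
y:=\nu(\xi)\cdot\nabla(u-\varphi)-p(\zeta),\qquad z:=u-v-\ve\psi.
\]
By \eqref{gap}, $0\le z\le\omega(|x-\xi|)$. By \eqref{psi} and Lemma \ref{Lcone}, $D^2(v+\ve\psi)-\ve\delta I\in\K$, so \eqref{L2} gives $\LL z\le-\ve\delta$. By Step 1 and \eqref{L1}, $|y|+|\LL y|\le C$. On $\p D\cap\ol{B_\varrho(\xi)}$,
\[
y=p-p(\zeta)-\tfrac12\,p\,|\nu-\nu(\xi)|^2\ge-C|x-\xi|^2.
\]
So \eqref{A2} gives $y\ge-C\big(|x-\xi|^2+\omega(|x-\xi|)\big)$. Since also $|\nu(x)-\nu(\xi)|\le C|x-\xi|$, there is a controlled $\varrho_1\le\min\{\varrho/2,\ \ve/(4L_1)\}$ such that
\[
\nu\cdot\nabla(u-\varphi)\ge p(\zeta)-\ve/4\quad\text{in }\Omega\cap B_{2\varrho_1}(\xi).
\]
Integrating along normal segments, we get $u-\varphi\ge(p(\zeta)-\ve/4)d$ in $V_1:=\Omega\cap B_{\varrho_1}(\xi)$. In this set $L_1d\le\ve/4$. Hence, by \eqref{A3} and \eqref{L2}, the function $z_1:=u-\ul u_\zeta$ satisfies
\begin{equation}\label{A4}
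z_1\ge0,\quad\LL z_1\le-\delta_1,\quad|\nabla z_1|\le C\ \text{ in }V_1,\qquad z_1(\xi)=0.
\end{equation}

\medskip\noindent\emph{Step 5: second derivatives on $\p D$.}
The tangential second derivatives are bounded by \eqref{A0}. Choose coordinates with $\xi=0$ and $\nu(\xi)=e_n$, in which $\p D$ is given by $x_n=-\frac12\sum_{j<n}\kappa_jx_j^2+O(|x|^3)$. For $i<n$, the Killing field
\[
X=\p_i+\kappa_i(x_n\p_i-x_i\p_n)
\]
satisfies $X\cdot\nu=O(|x|^2)$ on $\p D$. So $y:=X(u-\varphi)$ satisfies $|y|\le C|x|^2$ on $\p D\cap\ol{V_1}$. By Step 1 and \eqref{L1}, $|y|+|\LL y|\le C$. Step 3, applied to $\pm y$ and $z_1$, gives $|y|\le C(|x|^2+z_1)$ in $V_1$. By \eqref{A4}, $|y_n(0)|\le C$. Since $y_n(0)=(u-\varphi)_{in}(0)$, we obtain $|u_{in}(0)|\le C$.

All entries of $D^2u(0)$ other than $u_{nn}(0)$ are now bounded, and $\Delta u\ge0$ gives $u_{nn}(0)\ge-C$. If $u_{nn}(0)$ exceeded a suitable controlled constant, then Lemma \ref{Lmat}(ii) and \eqref{A1} with $\ve'=0$ would give $H(D^2u(0))\ge\Theta+\theta$, which is false. Hence $|D^2u|\le C$ on $\p D$.

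\medskip\noindent\emph{Step 6: the global estimate.}
We now have $|D^2u|\le C$ on all of $\p U$. By \eqref{L1} and the maximum principle, $u_{ee}\le C$ in $U$ for every unit vector $e$. Together with $\Delta u\ge0$, this bounds $\|u\|_{C^2(\ol U)}$. Lemma \ref{LEK}, applied to the concave operator $G$ of Subsection \ref{SScones}, gives (ii). \qed

\end{document}
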